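# Stable Voting by Lot

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stability for Winners says that a candidate should not be hurt by the entry of an opponent whom she beats head-to-head. No anonymous and neutral voting method satisfies this principle while selecting a single winner whenever all margins are distinct, and Stable Voting was designed around a weakening of it. We keep the full principle and apply it to probabilities of winning. We prove that the principle, together with independence of Pareto-dominated candidates, then determines the outcome of every election without head-to-head ties. Any anonymous, neutral and homogeneous method with these two properties must give the same probabilities as the following procedure: draw a ballot at random, and eliminate candidates from the bottom of that ballot until there is a Condorcet winner. The procedure is monotonic, independent of clones and computable in polynomial time, although none of these properties is assumed.

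## 1 Introduction

A Condorcet winner, who beats every other candidate in a head-to-head majority comparison, cannot be unseated by a new candidate whom she also beats. Holliday and Pacuit (2023a, 2023b) proposed extending this protection against spoilers to all winners, under the name *Stability for Winners*. The difficulty is that several candidates may be entitled to the protection at once. Indeed, no anonymous and neutral method satisfies the principle and selects a unique winner in every election with distinct margins (Holliday, Norman, Pacuit and Zahedian 2024).

Split Cycle keeps the principle and accepts ties. Stable Voting weakens the principle so that a tiebreaker may choose among the entitled candidates. It violates monotonicity (Holliday and Pacuit 2023a), and finding its winner is PSPACE-complete (Dickey, Psomas and Terzoglou 2026). This leaves a basic question. How must a fair method fill a single seat if it is to protect every candidate from such spoilers?

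A fair method has to draw lots in some elections, if only because of symmetry. We therefore ask that the principle govern the lottery too:

- **Stability for Winners.** If $a$ beats $b$ head-to-head, then $a$ is at least as likely to be elected with $b$ in the election as without $b$.

For a method that always elects one candidate with certainty, this is the original principle. Our second principle concerns the most blatant spoilers. A candidate is *Pareto-dominated* if some one other candidate is ranked above her on every ballot.

- **Independence of Pareto-Dominated Alternatives (IPDA).** Removing a Pareto-dominated candidate changes no one's probability of being elected.

This is the probabilistic form of Fishburn's (1973) reduction condition, recently studied by Döring, Brill and Heitzig (2025).

Our main result is that these two principles leave no freedom. Among anonymous, neutral and homogeneous methods, they force one particular lottery in every election without head-to-head ties, for any number of candidates. We call it *Random Ballot Elimination*.

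The elimination procedure itself has precedents. With a fixed order of the candidates in place of a ballot, it is the two-stage majoritarian rule of Horan and Sprumont (2022). That rule is not neutral, and they characterize it by four axioms, including full expansion consistency. With an order given by approval scores, the procedure is known in the election-methods community as Definite Majority Choice. Using a random ballot to restore neutrality is also a familiar device. Our contribution is the uniqueness theorem, which assumes nothing about orders of elimination, drawing ballots, or linearity in the ballots.

Other axioms characterize other lotteries. Random dictatorship follows from strategyproofness and efficiency (Gibbard 1977). It also arises from conditions that include regularity, which says that a new candidate never *raises* anyone's probability (Pattanaik and Peleg 1986). Maximal lotteries are characterized by consistency conditions (Brandl, Brandt and Seedig 2016). A recent preprint characterizes random dictatorship within the Smith set by eight axioms (*The Smith Random Ballot*, 2026). All three methods violate Stability for Winners, as Example 2 and Corollary 1 show.

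We define Random Ballot Elimination and state the theorem in Section 2, and we give examples in Section 3. Section 4 establishes the benefits of the method, and Section 5 proves its uniqueness. We turn to costs in Section 6 and conclude in Section 7. One construction is deferred to the Appendix.

## 2 Random Ballot Elimination defined

A *profile* $\mathbf P$ assigns a linear order of a finite set of candidates to each member of a finite, nonempty electorate. Candidates are drawn from an infinite supply. We write $\Pr[\,\cdot\,]$ for the fraction of voters with a given property. Thus $a$ *beats* $b$ if $\Pr[a\succ b]>1/2$. A set $A$ beats a set $B$ if each member of $A$ beats each member of $B$. A profile is *tie-free* if, of any two candidates, one beats the other. Every profile with an odd number of voters is tie-free.

A *lottery method* $p$ assigns to each profile $\mathbf P$ a probability distribution $p^{\mathbf P}$ on its candidates. We call $p$ *fair* if it is:

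- *anonymous*: the names of the voters do not matter;
- *neutral*: renaming the candidates renames the outcome accordingly;
- *homogeneous*: replacing every voter by the same number of copies does not change the outcome.

Let $\mathbf P_{-b}$ be the result of removing $b$ from all ballots. Stability for Winners says that $p^{\mathbf P}(a)\ge p^{\mathbf P_{-b}}(a)$ whenever $a$ beats $b$. IPDA says that if $b$ is Pareto-dominated, then $p^{\mathbf P}(a)=p^{\mathbf P_{-b}}(a)$ for all $a\ne b$, so that $p^{\mathbf P}(b)=0$.

Random Ballot Elimination (RBE) proceeds as follows:

- Draw one ballot uniformly at random.
- If the remaining candidates include a Condorcet winner among themselves, elect her. Otherwise eliminate the remaining candidate ranked lowest on the drawn ballot, and repeat this step.

All head-to-head comparisons use the whole electorate. The drawn ballot supplies only the order of elimination.

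A second description will be useful. A candidate is a *contender* on a ballot if she beats everyone ranked above her on it. The top candidate is always a contender. The lowest-ranked contender is the ballot's *nominee*. The Condorcet winner of an initial segment of the ballot is a contender, and each contender is the Condorcet winner of the segment ending with her. Hence RBE elects the nominee of the drawn ballot.

**Theorem 1.** RBE is fair and satisfies Stability for Winners and IPDA. Conversely, every fair lottery method satisfying Stability for Winners and IPDA agrees with RBE on all tie-free profiles.

## 3 Random Ballot Elimination applied

If there is a Condorcet winner, RBE elects her whichever ballot is drawn. In a three-candidate cycle, it eliminates the last candidate on the drawn ballot and applies majority rule to the other two. So a candidate's probability is the fraction of voters who rank last the opponent who beats her.

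**Example 1.** Five voters submit $abc$, $abc$, $bca$, $cab$ and $cba$. Then $a$ beats $b$, $b$ beats $c$, and $c$ beats $a$, each by one vote. The nominees are $a,a,b,c,b$, so the probabilities of $a,b,c$ are $2/5,\,2/5,\,1/5$.

**Example 2.** Three voters submit $abc$, $bca$ and $cab$. Every fair method gives each candidate probability $1/3$. Now a candidate $d$ enters, and the ballots become $dabc$, $bcad$ and $cadb$. Here $a$ beats $d$ and $d$ beats $b$, so all four candidates belong to the Smith set, the smallest nonempty set that beats its complement. Random dictatorship, whether or not it is restricted to the Smith set, now gives $a$ probability zero. Under RBE, $a$ is still the nominee of the first ballot and keeps her probability of $1/3$.

## 4 Benefits of Random Ballot Elimination

RBE is clearly fair. The next proposition completes the first half of Theorem 1.

**Proposition 1.** RBE satisfies Stability for Winners and IPDA.

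*Proof.* Fix a ballot. Suppose that $a$ is its nominee in $\mathbf P_{-b}$ and that $a$ beats $b$. Then $a$ is still a contender in $\mathbf P$. No candidate of $\mathbf P_{-b}$ becomes a contender through the addition of $b$, and $b$ is not a contender if she is ranked below $a$. So $a$ is still the nominee.

Next suppose that $d$ Pareto-dominates $b$. Then $b$ is not a contender. If a contender $c$ of $\mathbf P_{-b}$ is ranked below $b$, then $c$ is ranked below $d$. So $c$ beats $d$, and hence $c$ beats $b$. Thus the contenders in $\mathbf P$ and $\mathbf P_{-b}$ are the same. ∎

The proof works one ballot at a time. Once the ballot has been drawn, the election therefore obeys the original, deterministic Stability for Winners.

**Proposition 2.** RBE has the following properties.

1. It elects only members of the Smith set.
2. It is monotonic: moving $a$ up on a ballot never lowers $a$'s probability.
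3. It is independent of clones: if $c$ is replaced by a nonempty set of candidates who occupy $c$'s place consecutively on every ballot, then their total probability equals that of $c$, and all other probabilities are unchanged.
4. Its lottery can be computed with $O(nm^2)$ arithmetic operations for $n$ voters and $m$ candidates.

*Proof.* For 1, the highest-ranked member of the Smith set on a ballot is a contender. Any lower contender beats her and so also belongs to the Smith set.

For 2, suppose one voter moves $a$ just above $b$. Only the comparison of $a$ with $b$ changes, and it changes in $a$'s favor. Any other ballot that nominated $a$ therefore still does. If the altered ballot nominated $a$, then $a$ beats $b$. So after the move $a$ is a contender on that ballot, $b$ is not, and everyone else's status is unchanged.

For 3, the status of the other candidates as contenders is unchanged, and some clone is a contender exactly when $c$ was. For 4, compute all head-to-head results and then scan each ballot. ∎

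## 5 Uniqueness of Random Ballot Elimination

Throughout this section and the Appendix, $p$ is a fair lottery method satisfying Stability for Winners and IPDA.

The idea is to bound a candidate's probability from above by building a larger election in which other candidates are guaranteed the rest. We first show that a candidate's probability is at most the fraction of voters who rank her above everyone who beats her (Proposition 3). We then pass from this bound to the exact formula.

Since $p$ is fair, it depends only on the fraction of voters submitting each ballot. We may therefore split each voter into many copies and extend the copies' ballots differently, in any rational proportions. We describe this by saying that voters make random choices. All numerical parameters below are rational. For a set $Z$ of candidates, a *gap* of $Z$ on a ballot is a position between two consecutive members of $Z$, or above or below all of them.

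When the profile is understood, $p_Z$ denotes the lottery for its restriction to $Z$. For a set $A$, we write $p_Z(A)=\sum_{a\in A}p_Z(a)$.

### 5.1 Two basic lemmas

**Lemma 1.** Consider a profile on $X$. If $A\subseteq Z\subseteq X$ and $A$ beats $X\setminus Z$, then $p_X(A)\ge p_Z(A)$. Consequently, if $A_1,\dots,A_k$ are disjoint, $A_j\subseteq Z_j\subseteq X$, and $A_j$ beats $X\setminus Z_j$ for each $j$, then
$$\sum_j p_{Z_j}(A_j)\le 1.$$

*Proof.* Add the members of $X\setminus Z$ one at a time and apply Stability for Winners to each member of $A$. ∎

The second lemma says that it cannot hurt a candidate to raise opponents whom she still beats.

**Lemma 2.** Let $\mathbf P$ and $\mathbf P'$ have the same voters and the same candidates $Z\cup V$, where $Z\cap V=\varnothing$, and let them agree on $Z$. Suppose that whenever a voter ranks a member of $V$ above a member of $Z$ in $\mathbf P$, she also does so in $\mathbf P'$. If $A\subseteq Z$ beats $V$ in $\mathbf P'$, then $p^{\mathbf P'}(A)\ge p^{\mathbf P}(A)$.

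*Proof.* In $\mathbf P$, rename each $v\in V$ as a new candidate $v^\circ$. Combine the two profiles, putting the members of $V$ above the renamed candidates within each gap of $Z$. Each $v$ then Pareto-dominates $v^\circ$. By IPDA, the combined profile gives $A$ probability $p^{\mathbf P'}(A)$. By Lemma 1 and neutrality, it gives $A$ at least $p^{\mathbf P}(A)$. ∎

### 5.2 Comparing two elections

We need an election in which almost all the probability goes to candidates who lose narrowly to one candidate $z$.

**Definition 1.** An *$\eta$-gadget* is a profile on a disjoint union $\{z\}\cup W\cup K$ such that:

- (G1) $z$ beats $W$, and $\Pr[w\succ z]>1/2-\eta$ for all $w\in W$;
- (G2) the fraction of voters who rank a member of $W$ between two members of $\{z\}\cup K$ is less than $\eta$;
- (G3) $p(W)>1-2\eta$.

Its restriction to $\{z\}\cup W$ is called its *block*.

**Lemma 3.** There is an $\eta$-gadget for every $\eta\in(0,1/100]$.

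The proof is in the Appendix. The next lemma uses gadgets to transfer a candidate's probability from one election to another.

**Lemma 4.** Let $\eta\le 1/100$, and let $\mathbf P$ be a profile on a disjoint union $\{x\}\cup W\cup L$ such that:

- (a) its restriction to $\{x\}\cup W$ has the ballot frequencies of the block of an $\eta$-gadget, with $x$ in the role of $z$;
- (b) $W$ beats $L$, and $\Pr[\ell\succ x]>1/2+\eta$ for all $\ell\in L$;
- (c) no voter ranks $x\succ\ell\succ w$ with $\ell\in L$ and $w\in W$.

Let $\mathbf Q$ be a profile with the same voters on a set $Y$ that shares only $x$ with the candidates of $\mathbf P$. Suppose that $x$ is not Pareto-dominated in $\mathbf Q$. Suppose also that for each $\ell\in L$ there is a $y_\ell\in Y\setminus\{x\}$ such that every voter with $\ell\succ x$ in $\mathbf P$ has $y_\ell\succ x$ in $\mathbf Q$. Then
$$p^{\mathbf P}(x)\ge p^{\mathbf Q}(x)-4\eta .$$

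*Proof.* We first show, using only (a) and (b), that
$$p^{\mathbf P}(L)<2\eta. \tag{1}$$
Add the gadget's set $K$ to $\mathbf P$ as follows. Each voter draws a ballot of the gadget from among those agreeing with hers on $\{x\}\cup W$. Within each gap of $\{x\}\cup W$, she puts $L$ above $K$.

Except for the voters counted in (G2), a voter who ranks $\ell\in L$ above $x$ now ranks $\ell$ above all of $K$. So $L$ beats $K$ by (b). Since $W$ beats $L$, Lemma 1 shows that $p^{\mathbf P}(L)$ and the probability of $W$ in the gadget sum to at most 1. Now (G3) gives (1).

Next choose $\eta'\in(0,\eta]$ such that $2\eta'\le\Pr[x\succ y]$ for all $y\in Y\setminus\{x\}$. Take the block $\{x\}\cup W'$ of an $\eta'$-gadget, with $W'$ new. Each voter independently draws a ballot of this block and forms the following ranking, keeping the given order within each of the seven parts:
$$W'_{\rm above}\ \succ\ Y_{\rm above}\ \succ\ L_{\rm above}\ \succ\ x\ \succ\ W'_{\rm below}\ \succ\ Y_{\rm below}\ \succ\ L_{\rm below}.$$
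The subscripts indicate position relative to $x$ in the drawn ballot, in $\mathbf Q$, and in $\mathbf P$, respectively. Let $\mathbf P'$ be the restriction of this profile to $\{x\}\cup W'\cup L$.

For $w'\in W'$, put $s=\Pr[w'\succ x]\in(1/2-\eta',1/2)$. For $y\in Y\setminus\{x\}$, independence gives
$$\Pr[w'\succ y]=s+(1-s)\Pr[x\succ y]>1/2 .$$
So $W'$ beats $Y\setminus\{x\}$. Each $\ell$ is Pareto-dominated by $y_\ell$, so $W'$ beats $L$ too.

By Lemma 1, the displayed profile gives $W'$ at least $p^{\mathbf P'}(W')$. It gives $x$ at least $p^{\mathbf Q}(x)$: remove $L$ by IPDA, and then remove $W'$ by Lemma 1. Hence $p^{\mathbf P'}(W')+p^{\mathbf Q}(x)\le1$. As $\mathbf P'$ satisfies (a) and (b) with $\eta'$, inequality (1) applies to it, and we obtain
$$p^{\mathbf P'}(x)\ge p^{\mathbf Q}(x)-2\eta. \tag{2}$$

Finally, combine $\mathbf P$ with $\mathbf P'$. On each ballot of $\mathbf P$, put $W'_{\rm above}$ at the top and put $W'_{\rm below}$ directly below the lowest member of $\{x\}\cup W$. By (c), the result restricts to $\mathbf P'$ on $\{x\}\cup W'\cup L$. A voter who ranks $w'$ below $x$ ranks $w'$ below all of $W$, so $W$ beats $W'$. Also, $x$ beats $W$. Lemma 1 therefore gives $p^{\mathbf P}(W)+p^{\mathbf P'}(x)\le 1$. Together with (1), this yields $p^{\mathbf P}(x)\ge p^{\mathbf P'}(x)-2\eta$, and (2) finishes the proof. ∎

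### 5.3 An upper bound

**Proposition 3.** For every profile $\mathbf Q$ and every candidate $z$,
$$p^{\mathbf Q}(z)\le r,\qquad\text{where } r=\Pr[\,z\succ y\text{ for every }y\text{ who beats }z\,].$$

*Proof.* Let $Y$ be the set of candidates. We may assume that someone beats $z$ and that $z$ is not Pareto-dominated. Choose $\mu\in(0,1)$ with $\Pr[y\succ z]\ge(1+\mu)/2$ for every $y$ who beats $z$. Put $\tau=\mu/100$. Choose an integer $k$ and $\eta>0$ with $\eta+2/k<\tau/40$.

A fraction $1-r$ of the voters rank above $z$ some candidate who beats $z$. Group these voters according to one such candidate. Cut each group into pieces of size exactly $1/k$, discarding a remainder smaller than $1/k$. This gives disjoint sets of voters $D_1,\dots,D_m$ with
$$m/k\ge 1-r-|Y|/k .$$
For each $j$, there is a candidate $y_j$ who beats $z$ and such that $D_j$ is contained in the set $C_j$ of voters with $y_j\succ z$.

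We will build one election containing a candidate $x_0$ who is guaranteed almost $p^{\mathbf Q}(z)$, and candidates $x_1,\dots,x_m$ who are each guaranteed almost $1/k$.

*The election.* The candidates form $m+1$ disjoint copies $\{x_j\}\cup W_j$, for $0\le j\le m$, of the block of an $\eta$-gadget. Each voter draws her ranking within each block independently of everything else. She arranges the blocks in three steps.

1. She gives block $0$ the level $\lambda_0=0$. Independently for each $j\ge1$, she gives block $j$ a level $\lambda_j\in\{1,0,-1\}$. Outside $C_j$ the level is $-1$. Inside $C_j$ it is $1$ with probability $(1-\tau)/(2\Pr[C_j])$, it is $0$ with probability $\tau/\Pr[C_j]$, and otherwise it is $-1$. Over the whole electorate, the three levels thus have frequencies $(1-\tau)/2$, $\tau$ and $(1-\tau)/2$.

2. She ranks blocks of higher level wholly above blocks of lower level. With probability $1/5$, she also stacks the blocks within each level, with larger indices on top. Otherwise she *merges* the blocks within each level into three tiers. First come the members of the sets $W_j$ that lie above their own $x_j$, then the candidates $x_j$, and then the other members of the sets $W_j$. Within each tier, smaller indices come first.

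3. If she belongs to $D_j$, she moves the whole of block $j$ to the top.

*The head-to-head results.* We claim that for $i<j$,
$$x_i\text{ beats }x_j,\qquad x_j\text{ beats }W_i,\qquad W_i\text{ beats }W_j,\qquad W_j\text{ beats }x_i, \tag{3}$$
in each case with the support of more than $1/2+\eta$ of the voters.

Let $T=\Pr[\lambda_i=\lambda_j]$ and $d=\Pr[\lambda_j>\lambda_i]-\Pr[\lambda_i>\lambda_j]$. If $i=0$, then $T=\tau$ and $d=0$. If $i\ge1$, then $\Pr[C_i\cap C_j]\ge\mu$. A voter in this intersection chooses level 1 for both blocks with probability at least $1/9$, so $T\ge\mu/9$. Moreover, $\lambda_i$ and $\lambda_j$ have the same distribution, so
$$d=\Pr[\lambda_j=0,\lambda_i=-1]-\Pr[\lambda_i=0,\lambda_j=-1],$$
and $|d|\le\tau$. In both cases, $T\ge\tau$ and $|d|\le T/10$.

After step 2, let $\alpha$ be the fraction of voters who stack block $i$ above block $j$, let $\beta$ be the fraction who do the reverse, and let $\gamma$ be the fraction who merge them. Then $\beta-\alpha=d+T/5\in[T/10,\,3T/10]$ and $\gamma=4T/5$. Hence
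$$\beta+\frac\gamma2=\frac12+\frac{\beta-\alpha}2\ge\frac12+\frac\tau{20},\qquad \alpha+\frac{3\gamma}4=\frac12-\frac{\beta-\alpha}2+\frac T5\ge\frac12+\frac\tau{20}.$$
For $w\in W_i$ and $w'\in W_j$, put $s=\Pr[w\succ x_i]$ and $s'=\Pr[w'\succ x_j]$. Both lie in $(1/2-\eta,1/2)$. After step 2,
$$\begin{aligned}
\Pr[x_i\succ x_j]&=\alpha+\gamma, &\qquad \Pr[x_j\succ w]&=\beta+\gamma(1-s),\\
\Pr[w\succ w']&=\alpha+\gamma\bigl(1-(1-s)s'\bigr), & \Pr[w'\succ x_i]&=\beta+\gamma s'.
\end{aligned}$$
Each of these is at least $1/2+\tau/20-\eta$. Step 3 changes them by at most $2/k$, since only voters in $D_i$ or $D_j$ change the relative order of the two blocks. This proves (3).

*The guarantees.* Put
$$L_j=\{x_i:i<j\}\cup\bigcup_{i>j}W_i,\qquad Z_j=\{x_j\}\cup W_j\cup L_j .$$
By (3), $x_j$ beats everyone outside $Z_j$. So Lemma 1 gives
$$\sum_{j=0}^m p_{Z_j}(x_j)\le1. \tag{4}$$

The restriction to $Z_j$ satisfies condition (a) of Lemma 4 by construction and condition (b) by (3). It also satisfies (c). Indeed, a candidate from another block can lie below $x_j$ and above a member of $W_j$ only in a merged level. She is then some $x_i$ with $i>j$ or a member of some $W_i$ with $i<j$, and neither belongs to $L_j$.

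For $j=0$, a member of $W_i\subseteq L_0$ is ranked above $x_0$ only by voters in $C_i$. Identifying $x_0$ with $z$, we may therefore apply Lemma 4 with $\mathbf Q$. It gives $p_{Z_0}(x_0)\ge p^{\mathbf Q}(z)-4\eta$.

For $j\ge1$, we compare with a different profile. Arrange $x_j$ and $k-1$ new candidates in a circle, and let the ballots be the $k$ rotations of the circle. The voters in $D_j$ submit the rotation that starts with $x_j$, and the other voters are divided equally among the other rotations. By fairness, $x_j$ has probability $1/k$ in this profile. Her predecessor on the circle is ranked above her by every voter outside $D_j$. In our election, the voters in $D_j$ rank $x_j$ above all of $L_j$. So Lemma 4 gives $p_{Z_j}(x_j)\ge 1/k-4\eta$.

Substituting in (4) and using $m\le k$, we obtain
$$p^{\mathbf Q}(z)\le r+|Y|/k+4\eta(k+1).$$
Let $\eta\to0$ and then $k\to\infty$. ∎

### 5.4 From contenders to nominees

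In a tie-free profile, Proposition 3 bounds a candidate's probability by the fraction of ballots on which she is a contender. It remains to subtract the ballots on which she is a contender but not the nominee.

*Proof of the second half of Theorem 1.* Call a candidate *early* if some ballot ranks her above its nominee. We use induction on the number of early candidates.

Let $\mathbf P$ be a tie-free profile on $Y$ with $n$ voters. Removing a Pareto-dominated candidate changes neither $p$ nor any nominee, and it creates no early candidates. So we may assume that no one is Pareto-dominated.

Fix $z\in Y$. Let $R$ be the set of voters for whom $z$ is a contender, and let $U\subseteq R$ consist of those for whom $z$ is not the nominee. It suffices to prove
$$p^{\mathbf P}(z)\le\Pr[R]-\Pr[U]. \tag{5}$$
The right side is the probability of $z$ under RBE, and both lotteries sum to 1, so (5) for all $z$ forces equality.

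If $U$ is empty, (5) is Proposition 3. This covers the base case. Otherwise $z$ is early, and the nominee of each voter in $U$ beats $z$ and is ranked below $z$ by that voter. In particular, $\Pr[R]<1/2$.

*Four new candidates.* Fix $\varepsilon\in(0,1)$. Declare each voter in $U$ *closed* with probability $1-\varepsilon$, and call all other voters *open*. The fraction of open voters is
$$\omega=1-(1-\varepsilon)\Pr[U]\in(1/2,1).$$
For small $\delta>0$, define $\theta$ by $\omega(1-\theta)=1/2-\delta$. As $\delta\to0$, $\theta$ tends to $1-1/(2\omega)\in(0,1/2)$. Fix $\delta$ so small that $0<\theta<1/2$ and $\delta<\varepsilon\theta/n$.

We add candidates $w_1,w_2,t_1,t_2$. An open voter *promotes* only $w_1$, only $w_2$, or both, with probabilities $\theta$, $\theta$ and $1-2\theta$. So each $w_i$ is promoted by a fraction $1/2-\delta$ of all voters. Writing $\{i,j\}=\{1,2\}$, the ballots are extended as follows:

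- A voter who promotes both puts $w_1\succ w_2$ at the top and $t_1\succ t_2$ at the bottom.
- A voter who promotes only $w_i$ puts $w_i$ at the top, $t_j\succ w_j$ directly below $z$, and $t_i$ at the bottom.
- A closed voter puts $t_1\succ t_2\succ w_1\succ w_2$ directly below her nominee.

Call the new profile $\mathbf P^+$. Its new head-to-head results are these.

- The candidate $z$ Pareto-dominates $t_1$ and $t_2$.
- Both $z$ and $t_i$ beat $w_i$, through the voters who do not promote $w_i$.
- The candidate $w_i$ beats $t_j$, through the open voters.
- Since $\omega\theta<1/2$, $w_1$ beats $w_2$ and $t_1$ beats $t_2$.
- For each $y\in Y\setminus\{z\}$, $w_i$ beats $y$ and $y$ beats $t_i$.

To check the last item, note that the voters who promote $w_i$ rank $w_i\succ y\succ t_i$. A voter who promotes only $w_j$ ranks $w_i\succ y$ if $z\succ y$, and she ranks $y\succ t_i$ if $y\succ z$. Neither of $y,z$ Pareto-dominates the other, so each of these two groups has size at least $\varepsilon\theta/n>\delta$.

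Thus $\mathbf P^+$ is tie-free. We bound the probabilities of three disjoint sets of candidates in it.

*The candidate $z$.* She beats all four new candidates, so $p^{\mathbf P^+}(z)\ge p^{\mathbf P}(z)$.

*The set $B$ of candidates who beat $z$.* Consider $\mathbf P^+_{-z}$. On an open ballot, every candidate other than the top one is beaten by someone ranked higher, so the top candidate is the nominee.

On a closed ballot, the old nominee is still a contender, and no one below her is. Indeed, she beats $t_1$ and $t_2$, each $t_i$ beats $w_i$, and $w_1$ beats the rest. So closed ballots keep their nominees, all of whom belong to $B$.

It follows that every early candidate of $\mathbf P^+_{-z}$ is an early candidate of $\mathbf P$ other than $z$. By the inductive hypothesis, $B$ has probability at least $1-\omega$ in $\mathbf P^+_{-z}$. Since $B$ beats $z$, we get $p^{\mathbf P^+}(B)\ge1-\omega$.

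*The set $W=\{w_1,w_2\}$.* Remove $t_1$ and $t_2$, which changes no probabilities by IPDA. Then form $\mathbf P^\circ$ by moving $Y\setminus\{z\}$ to the bottom of every closed ballot.

In $\mathbf P^\circ$, the set $W$ beats $Y\setminus\{z\}$, and every voter ranks a member of $W$ above all of $Y\setminus\{z\}$. So these candidates have probability zero by Proposition 3. No voter has changed her comparison of $z$ with a member of $B$, so the same proposition gives $p^{\mathbf P^\circ}(z)\le\Pr[R]$. Hence $p^{\mathbf P^\circ}(W)\ge1-\Pr[R]$. By Lemma 2 with $V=Y\setminus\{z\}$, we get $p^{\mathbf P^+}(W)\ge1-\Pr[R]$.

The three lower bounds sum to at most 1. Therefore
$$p^{\mathbf P}(z)\le\Pr[R]-(1-\varepsilon)\Pr[U],$$
and letting $\varepsilon\to0$ proves (5). ∎

## 6 Costs of Random Ballot Elimination

By Theorem 1, any cost that RBE incurs in a tie-free election is a cost of the axioms themselves.

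The first is the use of chance. In a three-candidate cycle, even the candidate with the largest loss may be elected, so RBE does not refine Split Cycle. Proposition 3 limits the risk: a candidate who is supported by a fraction $s$ of the voters in a match that she loses is elected with probability at most $s$.

The second is that a table of head-to-head results does not suffice for running the election.

**Corollary 1.** No fair lottery method that depends only on the head-to-head margins and the number of voters satisfies both Stability for Winners and IPDA.

*Proof.* The margins in Example 1 are invariant under a cyclic permutation of the candidates. Such a method must therefore give each candidate probability $1/3$, contrary to Theorem 1. ∎

In particular, maximal lotteries, which satisfy IPDA, violate Stability for Winners.

Neither principle can be dropped from the theorem. Random dictatorship is fair and satisfies IPDA. Eliminating candidates in a uniformly random order until there is a Condorcet winner is fair and satisfies Stability for Winners, by the first part of the proof of Proposition 1. These methods differ from RBE in Examples 2 and 1, respectively.

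Finally, although RBE satisfies the axioms on all profiles, we claim uniqueness only on tie-free ones.

## 7 Conclusion

Stability for Winners can be kept in full if it is applied to chances of winning. For fair methods that are unaffected by Pareto-dominated candidates, there is exactly one way to do so in tie-free elections, and that way is also monotonic, independent of clones and easy to compute.

Several questions remain. Does the theorem survive if IPDA is weakened to the requirement that Pareto-dominated candidates have probability zero? Which methods satisfy the two principles for a fixed electorate, where homogeneity is unavailable? And what do the principles require when ballots or head-to-head comparisons contain ties?

## Appendix

We prove Lemma 3 in two steps. The first makes the probability of $K$ small, and the second does the same for $z$. The first step uses the idea, familiar from McGarvey (1953), of letting most voters cancel one another so that a few decide the majorities.

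**Lemma 5.** Let $0<\eta\le1/100$. Consider a profile on $\{z\}\cup K$, with $K$ nonempty, in which $0.6\le\Pr[\ell\succ z]\le0.7$ for all $\ell\in K$. After splitting voters, the profile can be extended by a nonempty set $W$ so that:

1. $z$ beats $W$;
2. for each $w\in W$ and each original voter, the fraction of her copies who rank $w\succ z$ lies in $(1/2-\eta,\,1/2+\eta)$;
3. condition (G2) holds;
4. $p(K)<\eta$.

*Proof.* Put $\varepsilon=\eta/3$ and take an integer $k>1/\eta$. Make $k$ disjoint copies $\{z_j\}\cup K_j$ of the candidates. Each voter ranks every copy as she ranked the original. Let $A_j$ and $B_j$ be the parts of $K_j$ that she ranks above and below $z_j$. She chooses one of four arrangements, listed from top to bottom:

| Probability | Arrangement |
|---|---|
| $1/2-1.15\,\varepsilon$ | $A_k z_k B_k\ \cdots\ A_1 z_1 B_1$ |
| $1/2-0.85\,\varepsilon$ | $A_1 z_1 B_1\ \cdots\ A_k z_k B_k$ |
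| $\varepsilon$ | $A_1\cdots A_k\ \ z_1\cdots z_k\ \ B_1\cdots B_k$ |
| $\varepsilon$ | $A_k z_k\ \cdots\ A_1 z_1\ \ B_1\cdots B_k$ |

For original candidates $a,b$, possibly equal, and indices $i<j$, we have
$$\Pr[a_j\succ b_i]=\tfrac12+\varepsilon\,\bigl(t(a,b)-1.15\bigr).$$
Here $t(a,b)$ is the sum of two fractions of the original voters. The first counts those who put $a$ in a strictly higher part than $b$, the three parts being above $z$, $z$ itself, and below $z$. The second counts those who do not rank $a$ below $z$. For $\ell,\ell'\in K$, possibly equal,
$$t(z,z)=1,\qquad t(\ell',\ell)\le0.4+0.7,\qquad t(z,\ell)\ge0.3+1,\qquad t(\ell',z)\ge0.6+0.6 .$$
So for $i<j$, $z_i$ beats $z_j$, $K_i$ beats $K_j$, $z_j$ beats $K_i$, and $K_j$ beats $z_i$.

Put
$$W_j=\{z_i:i>j\}\cup\bigcup_{i<j}K_i,\qquad Z_j=\{z_j\}\cup K_j\cup W_j .$$
Then $K_j$ beats everyone outside $Z_j$. By Lemma 1, some $j$ has $p_{Z_j}(K_j)\le1/k<\eta$. The restriction to this $Z_j$, with $W=W_j$, is the required extension.

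We have just proved 4, and 1 follows from the head-to-head results. Each $w\in W_j$ lies above the whole of copy $j$ in one of the first two arrangements and below it in the other. This gives 2. It also gives 3, since the last two arrangements have total probability $2\varepsilon<\eta$. ∎

*Proof of Lemma 3.* Take an integer $k>1/\eta$. Start with candidates $z_1,\dots,z_k$. Two thirds of the voters, called *forward*, rank $z_1\succ\dots\succ z_k$. The others, called *backward*, rank them in reverse.

We add nonempty sets $\widehat W_k,\dots,\widehat W_1$, in that order. At stage $j$, put
$$K_j=\{z_i:i<j\}\cup\bigcup_{i>j}\widehat W_i .$$
Apply Lemma 5 to the restriction of the current profile to $\{z_j\}\cup K_j$. We check its hypothesis below. This gives a profile $\mathbf G_j$ on $\{z_j\}\cup K_j\cup W_j$.

Now add a copy $\widehat w$ of each $w\in W_j$ to the current profile. A voter who ranks $w\succ z_j$ in $\mathbf G_j$ puts $\widehat w$ at the top. Any other voter puts $\widehat w$ directly below the lowest of $z_j,\dots,z_k$. These copies, inserted in any order, form $\widehat W_j$.

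To check the hypothesis of Lemma 5, note first that $\Pr[z_i\succ z_j]=2/3$ for $i<j$. Next let $\widehat w\in\widehat W_i$ with $i>j$. Every backward voter ranks $\widehat w$ above $z_j$. A forward voter does so exactly when she puts $\widehat w$ at the top, which by part 2 of Lemma 5 happens for a fraction of them within $\eta$ of $1/2$. So $\Pr[\widehat w\succ z_j]$ is within $\eta$ of $2/3$, as required.

Since $z_j$ beats $W_j$ in $\mathbf G_j$, each of $z_j,\dots,z_k$ beats $\widehat W_j$. Moreover, on every ballot $\widehat w$ is at least as high relative to $\{z_j\}\cup K_j$ as $w$ was in $\mathbf G_j$. This is clear when $\widehat w$ is put at the top. Otherwise $w$ was below $z_j$, and no member of $K_j$ separates $z_j$ from $\widehat w$: a backward voter inserts $\widehat w$ directly below $z_j$, and a forward voter keeps $z_1,\dots,z_k$ consecutive throughout the construction.

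Put $Z_j=\{z_j\}\cup K_j\cup\widehat W_j$. By Lemma 2,
$$p_{Z_j}(z_j)\ge p^{\mathbf G_j}(z_j).$$
In the final profile, the candidates outside $Z_j$ are the $z_i$ with $i>j$ and the members of the sets $\widehat W_i$ with $i<j$. The candidate $z_j$ beats all of them. So Lemma 1 gives $\sum_j p^{\mathbf G_j}(z_j)\le1$, and some $j$ has $p^{\mathbf G_j}(z_j)<\eta$.

For this $j$, we also have $p^{\mathbf G_j}(K_j)<\eta$, so $p^{\mathbf G_j}(W_j)>1-2\eta$. Conditions (G1) and (G2) hold by Lemma 5. Thus $\mathbf G_j$ is an $\eta$-gadget. ∎
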